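# The Complexity of the spherical $p$-spin spin glass model: how rare are the samples that violate it

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the order of the probability that a sample of the spherical $p$-spin model has exponentially fewer physical TAP states than the Crisanti–Sommers complexity predicts. For every $p\ge3$ this probability is $\exp[-\Theta(N^{p-1})]$ if the couplings join distinct spins, and $\exp[-\Theta(N^{\lceil p/2\rceil})]$ if repeated indices are allowed. In the second case, for even $p$, we find the exact constant at the onset of the deficit. We also show that the exceptional samples lose their minima but keep their stationary points.

## 1. Introduction

Metastable states of a mean-field glass are usually counted indirectly: one counts solutions of the Thouless–Anderson–Palmer (TAP) equations and then argues that the dominant ones are stable. Crisanti, Leuzzi and Rizzo [1] examined this reduction for the spherical $p$-spin spin glass ($p$SP-SG) model. They found that Plefka's criterion and longitudinal stability together select the complexity $\Sigma$ of Ref. [2], the transverse modes being stable by the semicircle law. Their calculation is an average over the disorder.

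Rigorous work has since dealt with the isotropic version of the model, in which repeated indices are allowed. Auffinger, Ben Arous and Černý [3] computed the mean number of stationary points of each fixed index. Subag [4] showed that below the threshold energy the count is asymptotic to its mean with probability tending to one. This was extended to saddles [5] and, for $p\ge32$, to higher energies [6]; see the review [7]. The most recent results concern universality of the mean [8]. The concentration results rest on second moments and do not identify how small the probability of failure is.

Here we find the order of the probability of a deficit, for all $p$ and for both versions of the model. Gaining concentration from many nearly orthogonal configurations is an idea of Subag [9], and Huang and Sellke [10] obtained speed at least $N^2$ for one tail of the ground-state energy. Higher speeds need a finer property, proved below: the minima sample all polynomials of degree less than $p$ evenly, including polynomials that depend on the disorder. We also borrow two other ideas. The destabilization of minima by a quadratic spike was studied by Ros, Ben Arous, Biroli and Cammarota [11]. Harmonic decomposition was combined with a stability estimate by Diatta and Lerario [12], in the opposite regime of large degree.

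Section 2 describes the general procedure and Section 3 states the results. Section 4 proves the sampling property, which is applied to the two models in Sections 5 and 6. Section 7 is a discussion, and the Appendix completes the isotropic case for odd $p$.

## 2. How to bound the probability of a deficit

Let $\mathbb S$ be the unit sphere of $\mathbb R^N$, with uniform probability $\omega$. We write $|\cdot|$ for the Euclidean norm of a tensor, $\|\cdot\|$ for its operator norm, and $\|\cdot\|_2$ for the norm of $L^2(\omega)$. Euclidean derivatives are $\nabla^k$, and spherical ones are grad and Hess. Positive constants $c,C$ do not depend on $N$.

The *depth* of a point in a landscape $g$ is $-g$. For an interval $I$, let $\rho_{\rm tot}(I)$ count the stationary points with depth in $I$, and let $\rho(I)$ count those with positive definite Hessian.

We use two standard facts about a standard Gaussian vector $J$ and a set $\mathcal B$ [13].

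- **(G1)** If $\mathrm{dist}(J,\mathcal B)\ge r$ with probability at least $1/2$, then $\mathbb P(J\in\mathcal B)\le e^{-r^2/2}$.
- **(G2)** If $J+S\in\mathcal B$ with probability at least $1/2$ for a fixed $S$, then $\mathbb P(J\in\mathcal B)\ge\mathbb P(\mathcal N(0,1)>|S|)$.

The problem is therefore to find how far the couplings must be moved to destroy the states. The next lemma says when they survive.

Fix $B\ge1$, and let the derivatives of $g$ up to third order be bounded by $B$ in operator norm. Call $x$ *admissible* if $|\mathrm{grad}\,g(x)|\le B/\sqrt N$, if $\|\mathrm{Hess}\,g(x)^{-1}\|\le B$, and if its depth is at distance at least $1/B$ from the complement of $I$.

**Lemma 1.** Let $\mu$ be a measure on points at mutual distance at least $1/B$, with atoms at most $e^{-Ns}$. Suppose the admissible points with positive Hessian have mass at least $1/2$. There is $\varepsilon=\varepsilon(B,p)>0$ such that the following holds for large $N$. If $h=\sum_{\ell=0}^ph_\ell$, with $h_\ell$ a homogeneous polynomial of degree $\ell$, and
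$$h_0^2\le\varepsilon,\qquad \int|\nabla^kh_\ell|^2\,d\mu\le\varepsilon N^{k-2}\quad(1\le k\le\ell),\tag{1}$$
then $g+h$ has $\rho(I)\ge e^{Ns}/4$. Without the positivity assumption the same holds for $\rho_{\rm tot}(I)$.

*Proof.* By Markov's inequality, a mass at least $1/4$ of these points satisfies $|\nabla^kh_\ell(x)|^2\le C\varepsilon N^{k-2}$ for all $k,\ell$. At such a point $h(x)=h_0+o(1)$ by Euler's identity. Taylor's formula gives $|\nabla^2h|\le C\sqrt\varepsilon$ and $|\nabla h|\le C\sqrt{\varepsilon/N}$ within distance $8B^2/\sqrt N$ of $x$.

Put $A=\mathrm{Hess}\,g(x)$ and $G(y)=(g+h)(\sqrt{1-|y|^2}\,x+y)$ for $y\perp x$, $|y|\le4B^2/\sqrt N$. For small $\varepsilon$ we have $\|\nabla^2G-A\|\le1/(2B)$. The map $y\mapsto y-A^{-1}\nabla G(y)$ is then a $\frac12$-contraction which moves the origin by at most $2B^2/\sqrt N$. Its fixed point is stationary, has the index of $A$, and has depth in $I$. Different points $x$ give different fixed points. ∎

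If $h_\ell=\langle S_\ell,x^{\otimes\ell}\rangle$ is harmonic, that is, if $S_\ell$ is traceless, then every entry of $\nabla^kh_\ell$ is harmonic and
$$\int|\nabla^kh_\ell|^2d\omega\le C|S_\ell|^2N^{k-\ell}.\tag{2}$$

## 3. TAP states of the spherical $p$SP-SG model

Fix $p\ge3$. Let $J$ be a standard Gaussian vector in the space of symmetric $p$-tensors, and set
$$F(x)=\langle J,x^{\otimes p}\rangle,\qquad V=F/\sqrt N .$$
This is the *isotropic model*. Deleting the entries of $J$ with a repeated index gives the *distinct-index model* $V^\circ$. The Hamiltonian of Ref. [1] is $NV^\circ/\sqrt2$, so energy density $E$ corresponds to depth $u=-\sqrt2E$. For a perturbation $h=\langle S,x^{\otimes p}\rangle$, the corresponding change of $J$ has length $[h]=\sqrt N|S|$.

The analysis of Ref. [1] reduces TAP states to these landscapes sample by sample. The direction of a TAP solution is a stationary point, and its transverse Hessian is a positive multiple of the spherical Hessian. Put $\sigma^2=p(p-1)$ and $u_c=2\sigma/p$. For $u>u_c$, at any temperature at which the state exists, exactly one self-overlap satisfies both Plefka's criterion and longitudinal stability. Its free energy is strictly monotone in $u$. Hence $\rho(I)$ is the number of physical states in a window of free energies.

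Define $\theta_u>\sigma$ by $pu=\theta_u+\sigma^2/\theta_u$. Under the semicircle law on $[-2\sigma,2\sigma]$, the mean of $(pu+\lambda)^{-1}$ is $1/\theta_u$, and the mean of $\ln(pu+\lambda)$ is $\Omega(u)=\ln\theta_u+\sigma^2/(2\theta_u^2)$. With $b=\theta_u^2/p$, the complexity is
$$\Sigma(u)=\frac{1-\ln p-u^2}2+\Omega(u)=\frac12\Big[\ln b-1+\frac1b-\frac{(b-1)^2}{pb}\Big].\tag{3}$$
It decreases from a positive value at $u_c$ and vanishes at the ground-state depth $u_0$.

From now on $I=[u_1,u_2]$ with $u_c<u_1<u_2\le u_0$. We take $0\le s<\Sigma(u_1)$ and $N$ large.

**Theorem 1.** In the distinct-index model,
$$e^{-CN^{p-1}}\le\mathbb P(\rho(I)=0)\le\mathbb P(\rho(I)\le e^{Ns})\le e^{-cN^{p-1}}.$$

**Theorem 2.** In the isotropic model the same inequalities hold with $N^{\lceil p/2\rceil}$ in place of $N^{p-1}$.

**Theorem 3.** In the isotropic model with $p$ even,
$$\lim_{s\uparrow\Sigma(u_1)}\ \lim_{N\to\infty}\frac{-\ln\mathbb P(\rho(I)\le e^{Ns})}{N^{p/2}}=\frac{\theta_{u_1}^2}{4p\,(p-1)!!},\tag{4}$$
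where the inner limit may be read as either $\liminf$ or $\limsup$. In contrast, $N^{-p/2}\ln\mathbb P(\rho_{\rm tot}(I)\le e^{Ns})\to-\infty$ for each $s<\Sigma(u_1)$.

For the upper bounds we fix $u$ in the interior of $I$ with $\Sigma(u)>s$. Increasing $s$ slightly makes it positive and absorbs the factor $1/4$ in Lemma 1.

## 4. Complexity of the spherical $p$SP-SG model: distribution of the states

**Proposition 2.** Let $u>u_c$ and $0<s<\Sigma(u)$. There is a random measure $\mu$ carried by minima of $V$ which have depth $u+o(1)$, Hessian at least $c$ and mutual distance at least $c$. Its atoms are at most $e^{-Ns}$, and its mass tends to $1$ in probability. Moreover
$$\int P^2d\mu\le K\|P\|_2^2\tag{5}$$
simultaneously for all homogeneous harmonic polynomials $P$ of degree at most $p-1$, where $\mathbb EK\le C$.

### 4.1 Weights which cancel the determinant

The vector $\Gamma_x=F(x)x+p^{-1/2}\mathrm{grad}\,F(x)$ is standard Gaussian in $\mathbb R^N$. Also $\mathrm{Hess}\,V(x)=W_x-pV(x)$, where $W_x$ is a GOE matrix with off-diagonal variance $\sigma^2/N$, independent of $\Gamma_x$ [3]. Let $\mathcal G_x$ be the event
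$$\|W_x\|\le2\sigma+\eta,\qquad|\ln\det(W_x+pu)-N\Omega(u)|\le\eta N,\qquad\|J\|\le C\sqrt N,$$
with $\eta$ small and $C$ large. Call a stationary point *good* if $\mathcal G_x$ holds and $F(x)\in[-u\sqrt N-1,-u\sqrt N]$. With $\varphi$ the standard normal density, set
$$\mu=\sum_{x\ \rm good}\frac{\delta_x}{\mathrm{Vol}(\mathbb S)\,(N/2\pi p)^{(N-1)/2}\,\varphi(F(x))\det\mathrm{Hess}\,V(x)} .$$
By (3) the atoms are at most $e^{-N(\Sigma(u)-2\eta)}\le e^{-Ns}$. At a good point $x$ the Hessian has a gap and third derivatives are bounded. Hence no other stationary point lies within a fixed distance of $x$ or of $-x$.

Let $a,a'$ be independent and uniform on the above unit interval. In the Kac–Rice formula [14] the weight cancels the Jacobian, so for any functional $\Psi\ge0$,
$$\mathbb E\int\Psi(x,J)\,d\mu=\int d\omega(x)\,\mathbb E_a\mathbb E\big[\Psi\,1_{\mathcal G_x}\mid\Gamma_x=ax\big].\tag{6}$$

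For $q=x\cdot y\ne\pm1$ the pair $(\Gamma_x,\Gamma_y)$ is nondegenerate. The pair intensity of $\mu$ with respect to $\omega\otimes\omega$ is then the average over $a,a'$ of the product of two factors. The first is the joint density of $(\Gamma_x,\Gamma_y)$ at $(\alpha,\alpha')=(ax,a'y)$ divided by the product of its marginals. The second is the conditional probability of $\mathcal G_x\cap\mathcal G_y$. Let $R(q)$ be the average of the first factor alone.

Differentiating the covariance $q^p$ gives the cross-covariance $\Lambda$ of $\Gamma_x$ and $\Gamma_y$. Orthogonally to $x$ and $y$ it is $q^{p-1}$ times the identity. In the plane of $x$ and $y$ its radial entry is $q^p$, its mixed entries are $O(|q|^{p-1})$, and its tangential entry is $O(|q|^{p-2})$.

Define $R_t$ by replacing $\Lambda$ with $t\Lambda$. For complex $t$ with $|t|\,\|\Lambda\|\le\frac12$, the Gaussian formula shows that the logarithm of the density ratio has modulus at most
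$$|t\,\alpha\cdot\Lambda\alpha'|+C|t|^2\big(|\Lambda^T\alpha|^2+|\Lambda\alpha'|^2+|\Lambda|^2\big).\tag{7}$$
This is $O(|t|N|q|^p+|t|^2Nq^{2p-2}+|t|^2q^{2p-4})$.

### 4.2 Reduction to small overlaps

Call a quantity *negligible* if it is smaller than every power of $1/N$. Pairs with $y=\pm x$ have negligible mean mass, because the atoms are exponentially small. For $N^{-3/8}<|q|\le q_0$, with $q_0$ small, (7) gives $R\le Ce^{CN|q|^3}$. The overlap density is $O(\sqrt N)(1-q^2)^{(N-3)/2}$, so these pairs are negligible too.

For $q_0\le|q|\le1-c$, the pair mass has exponential rate at most
$$\frac12\ln\frac{1-q^2}{1-q^{2p-2}}+u^2-\frac12(u,u)\,U(q)^{-1}(u,u)^T .$$
Here $U(q)$ is the covariance of $(F(x),F(y))$ given the two gradients. Lemma 7 of Ref. [4] shows that for $|u|\le u_0$ this continuous function has its unique maximum, equal to zero, at $q=0$. Thus only $|q|\le N^{-3/8}$ remains.

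In this range $\mathcal G_x\cap\mathcal G_y$ fails with negligible conditional probability. Indeed, Gaussian regression realizes the conditioning by adding to $F(z)$ two forms, $(\xi\cdot z)(x\cdot z)^{p-1}$ and $(\zeta\cdot z)(y\cdot z)^{p-1}$. Since $\|\Lambda\|=o(1)$, outside a negligible event we have $|\xi|,|\zeta|=O(\sqrt N)$ and $\zeta\cdot x=o(\sqrt N)$. The first form leaves $W_x$ unchanged, and the second changes it by $o(1)$ in norm. The claim follows from concentration for the GOE and for $\|J\|$. The same argument applies to the conditioning in (6).

Here $R=1+o(1)$ by (7). The first two moments of $\mu(\mathbb S)$ therefore tend to $1$.

### 4.3 Replacing the states by a polynomial density

Mehler's formula gives $R_t=\sum_jt^jR^{(j)}$, where $R^{(j)}=\mathbb E\,L_j(x)L_j(y)$ and
$$L_j(x)=\mathbb E_a\sum_{|\nu|=j}\frac{He_\nu(ax)\,He_\nu(\Gamma_x)}{\nu!}.$$
In particular $L_0=1$, $L_1=(\mathbb Ea)F$, and
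$$L_2=\tfrac12(\mathbb Ea^2+p-1)(F^2-1)-\tfrac1{2p}\big(|\nabla F|^2-\mathbb E|\nabla F|^2\big).\tag{8}$$

Put $\Delta=(1+\sqrt N|q|)^pN^{-(p-2)/2}$, which is $o(1)$ for $|q|\le N^{-3/8}$. By (7), $R_t$ is bounded on the disc $|t|\le c/\Delta$. Cauchy's estimate gives $|R-\sum_{j\le r}R^{(j)}|\le C\Delta^{r+1}$.

Let $\Pi$ project on the even polynomials of degree at most $2m$. Its kernel $\mathcal K(q)$ is polynomially bounded, and $\|\mathcal K\|_2^2=\mathrm{rank}\,\Pi\le CN^{2m}$. Put $L=\sum_{j\le r}L_j$ and expand the square $\|\Pi(\mu-L\omega)\|_2^2$. Up to negligible errors, the $\mu\mu$ term has intensity $R$. The $LL$ term has intensity $\sum_{j\le r}R^{(j)}$, and by (6) and Hermite orthogonality so does the mixed term. Hence, by Cauchy–Schwarz,
$$\mathbb E\|\Pi(\mu-L\omega)\|_2^2\le CN^m\|\Delta^{r+1}\|_2\le CN^{m-(r+1)(p-2)/2}.\tag{9}$$

For $m\le p-1$ this is bounded if we take $r=2$ when $p\ge4$, and $r=3$ when $p=3$. In the latter case $L_3$ is odd in $x$ and is annihilated by $\Pi$. For homogeneous $P$ of degree $m$, Gaussian hypercontractivity gives $\|P^2\|_2\le3^m\|P\|_2^2$. To prove (5) it thus remains to bound $\int P^2L_j\,d\omega$ for $j=1,2$.

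### 4.4 The two explicit terms

Write $P=\langle A,x^{\otimes m}\rangle$ with $A$ traceless, so that $\|P\|_2^2\asymp N^{-m}|A|^2$. The integral of $x^{\otimes2n}$ is the sum over pairings of the indices, divided by $N(N+2)\cdots(N+2n-2)$. Each pairing contracts two copies of $A$ with one or two copies of $J$. Pairings inside a copy of $A$ vanish.

Let $X$ be the largest of the following numbers: the operator norms of $J$ viewed as an $N^k\times N^{p-k}$ matrix, $1\le k\le p-1$, and the Euclidean norms of its partial traces. Since $J$ is the symmetrization of a tensor with independent standard entries, $\mathbb EX^2\le CN^{p-1}$.

Read a contraction as a product of operators leading from the first $A$ to the second. A traced copy of $J$ contributes at most $X$. So does an untraced copy, provided it has both an input and an output. With a single $J$ this is automatic because $m<p$. Hence $|\int P^2L_1\,d\omega|\le CN^{-(p-1)/2}X\|P\|_2^2$.

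With two copies of $J$, not completely contracted with each other, a suitable order always exists:

- If both are traced, either order will do.
- If exactly one is untraced, it is joined to a copy of $A$. Place it next to that copy.
- If both are untraced, let $i_1,i_2$ count their legs to the first $A$ and $o_1,o_2$ their legs to the second. Then $i_1+o_1=i_2+o_2\ge1$ and $i_1+i_2=o_1+o_2$, so $i_1=o_2$ and $i_2=o_1$. Place first a copy with $i\ge1$.

These contractions are thus at most $X^2|A|^2$. Since $\mathbb Ea^2=O(N)$, (8) gives
$$\|P\|_2^{-2}\int P^2L_2\,d\omega=\kappa_1|J|^2+\kappa_2+O(N^{1-p}X^2),$$
where $\kappa_1=O(N^{1-p})$ and $\kappa_2$ are deterministic. For fixed $P$ the left side has mean zero, so $\kappa_1\mathbb E|J|^2+\kappa_2=O(1)$. Finally, the fluctuations of $|J|^2$ are $O(N^{p/2})=O(N^{p-1})$. The supremum over $P$ therefore has bounded mean, which proves Proposition 2. ∎

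## 5. Complexity of the spherical $p$SP-SG model: distinct indices

### 5.1 Upper bound

Write $V^\circ=V-D$, and take $g=V^\circ$ with the measure $\mu$ of $V$. For fixed $x$, the variance of $\partial_iD$ is at most $(C/N)(x_i^2+\sum_jx_j^4)$. The diagonal entries of $\nabla^2D$ have variance at most $C/N$. In the quadratic form of its off-diagonal part, every repeated index involves a factor of $x$. On unit vectors this form therefore has variance at most $C\max_ix_i^2/N$. Using a net for this last part, we obtain
$$\mathbb E|\nabla D|^2\le C\Big(\frac1N+\sum_jx_j^4\Big),\qquad\mathbb E\|\nabla^2D\|\le C\Big(\sqrt{\frac{\ln N}N}+\max_i|x_i|\Big).$$

These bounds survive the conditioning in (6). The conditioning replaces $J$ by an orthogonal projection of $J$, which cannot increase these means, plus $ax^{\otimes p}$. The repeated-index part of $x^{\otimes p}$ has squared norm at most $C\sum x_j^4$.

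After integration over $\omega$ the two bounds become $O(1/N)$ and $o(1)$. The derivatives of $V^\circ$ are bounded with high probability. So for $B$ large, with probability at least $1/2$, the hypotheses of Lemma 1 hold and $K\le B$.

A change of the distinct-index couplings is multilinear, hence harmonic of degree $p$. By (2) and (5),
$$\int|\nabla^kh|^2d\mu\le CB\,[h]^2N^{k-p-1}.$$
Thus (1) holds whenever $[h]^2\le cN^{p-1}$, and (G1) gives the upper bound of Theorem 1.

### 5.2 Lower bound

We strengthen the couplings of a bounded number $k$ of spins. Write $x=(z,y)\in\mathbb R^k\times\mathbb R^{N-k}$ and $n=p-1$. Put $h=\sum_{j\le k}z_jg_j(y)$, where the $g_j$ are multilinear forms of degree $n$ with independent $\mathcal N(0,1/N)$ coefficients. With high probability $[h]^2\le kN^{p-1}$, and the tensor of $h$ has operator norm at most a constant independent of $k$.

Let $t_i(y)$ be the norm of $y$ after its $i-1$ largest coordinates are removed, and put $t=t_1\cdots t_{n-1}$. Then
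$$|h(x)|\le C\,t\,t_n,\qquad t_n\le t^{1/(n-1)}.\tag{10}$$
To prove the first bound, write $y=y_ie_i+y'$ with $y_i$ the largest coordinate. A multilinear form $G$ of degree $n$ satisfies $G(y)=(\partial_wG)(y')$, where $w=y_ie_i+y'/n$ and $|w|\le t_1$. Induction on the degree concludes.

**Claim.** There is $c_0=c_0(p)>0$ such that, for every $\delta>0$ and some $k$, the following holds with high probability. At every $x\in\mathbb S$ there is $\zeta\perp x$ with $|\zeta|\le2$ and $\nabla^2h[\zeta,\zeta]\le-c_0t(y)+\delta$.

*Proof.* Fix $x$. The law of $h$ is invariant under rotations of $z$, so assume $z=|z|e_1$. Let $Z$ index the smaller half of the coordinates of $y$. For $j\ge2$, the part of $\nabla g_j(y)$ on $Z$ equals $t'\chi_j+\chi_j'$. The first term comes from the monomials with exactly one index in $Z$, and $\chi_j$ has independent $\mathcal N(0,1/N)$ entries on $Z$. The second term is an independent centred Gaussian vector with covariance at most $C/N$.

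Here $t'^2$ is the elementary symmetric polynomial of degree $n-1$ in $(y_i^2)_{i\notin Z}$. Choose its indices one at a time. At step $i$ the available squared mass is at least $t_i^2/3$, so $t'\ge c_0t$.

For $\zeta=(-e_j,\chi_j)$ we have
$$\nabla^2h[\zeta,\zeta]=-2t'|\chi_j|^2-2\chi_j\cdot\chi_j'+|z|\,\chi_j\cdot\nabla^2g_1(y)\chi_j .$$
Condition on $g_1$, assumed of bounded norm; its Hessian has zero diagonal. Except with probability $e^{-c(\delta')N}$, the following hold to within $\delta'$: $|\chi_j|^2=\frac12$, $\zeta\cdot x=0$, and the last two terms vanish.

These events are independent for $j=2,\dots,k$. For large $k$, the probability that all fail is small enough for a union bound over a $\delta'$-net of $(3/\delta')^N$ points. Both $t$ and $\nabla^2h$ are Lipschitz uniformly in $k$. Taking $\delta'$ small and projecting $\zeta$ on $x^\perp$ proves the claim. ∎

Fix such an $h$ with $\delta=1/\lambda$, where $\lambda$ is large. With high probability $V^\circ$ has bounded derivatives, and is $o(1)$ on all vectors of the unit ball with at most $k+p$ nonzero coordinates. On this event $|V^\circ(x)|\le Ct_n+o(1)$.

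Suppose $x$ is a minimum of $V^\circ+\lambda h$ with depth $u\in I$. Positivity of the Hessian along $\zeta$ gives $\lambda t\le C$, with $C$ independent of $\lambda$ and $k$. By (10),
$$u\le Ct_n+o(1)\le C\lambda^{-1/(p-2)}+o(1),$$
which is less than $u_1$ for large $\lambda$. Hence $V^\circ+\lambda h$ has $\rho(I)=0$. Since $[\lambda h]^2=O(N^{p-1})$, (G2) completes the proof of Theorem 1. ∎

## 6. Complexity of the spherical $p$SP-SG model: Hessian outliers

On the sphere, a form of degree $p$ is a sum of harmonics $h_\ell=\langle S_\ell,x^{\otimes\ell}\rangle$ with $\ell=p-2j$. Multiplication by $|x|^2$ is adjoint to the Laplacian for the inner product $p!\langle S,S'\rangle$. It follows that these components are orthogonal and that
$$[h_\ell]^2=N\,\frac{\ell!\,2^jj!}{p!}\prod_{i=0}^{j-1}(N+2\ell+2i)\,|S_\ell|^2\asymp N^{1+(p-\ell)/2}|S_\ell|^2.\tag{11}$$
In particular the harmonics $V_\ell$ of $V$ are independent.

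The lower bound of Theorem 2 follows at once. Let $v$ be a unit vector and $\theta$ a large constant.

- For odd $p$, add $\theta\,v\cdot x$. Stationary points must then lie near $\pm v$, where the depth is outside $I$.
- For even $p$, add $-\frac\theta2[(v\cdot x)^2-1/N]$. Stationary points lie either near $\pm v$, where they are too deep, or near the equator, where the direction $v$ is unstable.

In both cases (11) and (G2) give the bound.

For the rest of this section $p$ is even. Write $V_2=-\frac12x\cdot Qx$ and $k_p=1/[4p(p-1)!!]$. By (11), the traceless matrix $Q$ has density proportional to $\exp[-(k_p+o(1))N^{p/2}|Q|^2]$. Thus $\mathbb E\|Q\|\to0$ and $\mathbb E|Q|^2=O(1)$.

We need the following outlier theorem [15]. Let $W$ be a GOE matrix as in Section 4, and let $Q$ be deterministic, of bounded rank and norm. In probability, the spectrum of $W-Q$ is at Hausdorff distance $o(1)$ from
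$$[-2\sigma,2\sigma]\cup\{-\theta-\sigma^2/\theta:\ \theta\in\mathrm{spec}\,Q,\ |\theta|>\sigma\}.\tag{12}$$
By discarding small eigenvalues, this extends uniformly to all $Q$ with $|Q|$ bounded.

### 6.1 Below the critical spike

Condition on $Q$, and assume $|Q|\le M$ and $\lambda_{\max}(Q)\le\theta<\theta_u$. Let $V'$ be $V$ with $Q$ replaced by an independent copy $Q'$. Build $\mu$ from $V'$ and take $g=V$.

By (5) in degree one, $\int|\mathrm{grad}\,g|^2d\mu\le K|Q-Q'|^2/N$. At a good point the Hessian of $g$ is $W_x+pu-Q+o(1)$ on $x^\perp$, provided $|Qx|=o(1)$. In (6), $x$ is uniform and $W_x$ is GOE. Hence (12) shows that this Hessian is uniformly positive, except on a mass which tends to zero in probability. So Lemma 1 applies.

Let $h$ have no component of degree two, and let $[h]^2\le cN^{p/2+1}$. By (11), $|S_\ell|^2\le CcN^{\ell/2}$. For $\ell\ge4$, (2) and (5) bound the integral in (1) by $CKcN^{k-\ell/2}\le CKcN^{k-2}$. Also $h_0^2\le Cc$. For small $c$, (G1) therefore bounds the conditional probability of a deficit by $e^{-cN^{p/2+1}/2}$.

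By Gaussian concentration, for large $M$ the assumptions on $Q$ fail with probability at most $\exp[-(k_p\theta^2-o(1))N^{p/2}]$. Taking $\theta=\theta_{u_1}<\theta_u$ gives "$\ge$" in (4), and the upper bound of Theorem 2 for even $p$.

For $\rho_{\rm tot}$ assume only $|Q|\le M$, with $M$ an integer. At most $M^2$ eigenvalues of $Q$ exceed $\sigma$. Fix $M^2+1$ depths $u$ inside $I$ with $\Sigma(u)>s$. For one of them, $\theta_u$ is at distance at least $c(M)$ from the spectrum of $Q$. The Hessians are then uniformly invertible by (12), and the same argument gives
$$\mathbb P(\rho_{\rm tot}(I)\le e^{Ns})\le\mathbb P(|Q|>M)+e^{-c(M)N^{p/2+1}}.$$
Letting $M\to\infty$ proves the last assertion of Theorem 3.

### 6.2 Above the critical spike

Put $\theta_1=\theta_{u_1}$, and take $\theta$ slightly larger than $\theta_1$. We show that $V-\frac\theta2[(v\cdot x)^2-1/N]$ satisfies
$$\mathbb E\rho(I)\le e^{N(\Sigma(u_1)-\delta)}\quad\text{for some }\delta>0.\tag{13}$$
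Markov's inequality, (11) and (G2) then give "$\le$" in (4) as $\theta\downarrow\theta_1$.

Consider a stationary point of depth $u=u_1+d$, and let $w=(v\cdot x)^2$. Up to $O(1/N)$ we have $V=-u+\theta w/2$ and $|\mathrm{grad}\,V|^2=\theta^2w(1-w)$. The Hessian is
$$A=W_x+\nu-\theta(1-w)ee^T,\qquad\nu=pu-(p/2-1)\theta w,$$
with $e$ a unit vector.

Put $\psi(\lambda)=\max\{\lambda+pu_1,\ (pu_1-2\sigma)/2\}$. If $A>0$, then $A\le W_x+\nu$ and concavity of the logarithm give
$$\ln\det A\le\mathrm{Tr}\ln\psi(W_x)+(\nu-pu_1)\,\mathrm{Tr}\,\psi(W_x)^{-1}.$$
The right side is a Lipschitz linear statistic, so it has sub-Gaussian fluctuations of order one. By Cauchy–Schwarz,
$$\mathbb E[\det A\;1_{A>0}]\le e^{N[\Omega(u_1)+(\nu-pu_1)/\theta_1+o(1)]}\ \mathbb P(A>0)^{1/2}.$$

In the Kac–Rice formula, the volume and the Gaussian densities contribute the rate
$$\frac12\Big[1-\ln p+\ln(1-w)-\frac{\theta^2w(1-w)}p-\Big(u-\frac{\theta w}2\Big)^2\Big].$$
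Put $\kappa=\theta_1/p-1/\theta_1>0$. Apart from the factor $\mathbb P(A>0)^{1/2}$, the total rate is at most $\Sigma(u_1)+Y$, where
$$Y=\frac{\ln(1-w)+w}2-\frac w2(\theta-\theta_1)\Big(\frac\theta p-\frac1{\theta_1}\Big)+\frac{\theta^2w^2}{2p}-\kappa d-\frac12\Big(d-\frac{\theta w}2\Big)^2 .$$

If $\theta w\le2\kappa$, the last two terms sum to at most $-\theta^2w^2/8-d^2/2$. Since $p\ge4$, this gives $Y\le-w^2/4-d^2/2$.

For the remaining latitudes, first take $\theta=\theta_1$ and $w\ge w_*=2\kappa/\theta_1$. Maximize over $d$ and use (3) with $b=\theta_1^2/p>3$. In the variable $\xi=b(1-w)$ one finds
$$\Sigma(u_1)+Y\le\phi(\xi)=\frac12\Big[\ln\xi-(\xi-1)+\frac{(\xi-1)^2}b\Big].$$
Since $2\phi'=(\xi-1)(2/b-1/\xi)$, the only local maximum is $\phi(1)=0<\Sigma(u_1)$. At $w=w_*$ the maximizing $d$ is zero, so $\phi<\Sigma(u_1)$ there by the previous case. Hence $Y\le-c$ for $w\ge w_*/2$. By continuity this persists for $\theta$ close to $\theta_1$.

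Thus $Y\le0$ everywhere, and $Y$ is bounded away from zero outside any neighbourhood of $(w,d)=(0,0)$. In a small such neighbourhood, (12) places the lowest eigenvalue of $A$ near $pu_1-\theta-\sigma^2/\theta<0$. Concentration of this eigenvalue gives $\mathbb P(A>0)\le e^{-cN}$. This proves (13) and Theorem 3. ∎

## 7. Conclusion and Discussion

Ref. [1] stressed that a single Hessian eigenvalue leaves no trace in the exponential order of the determinant, although it decides whether a solution is physical. There the eigenvalue was the longitudinal one. Theorem 3 shows that a single transverse eigenvalue sets the cost of a small deficit for even $p$. Conditioned on a deficit of minima, the window still contains at least $e^{N(\Sigma(u_1)-o(1))}$ stationary points with probability tending to one, and almost all of them are saddles.

Couplings with repeated indices form a vanishing fraction of all couplings, yet for $p\ge4$ they change the speed. They supply the harmonics of degree one or two, through which all states can be affected at a lower cost.

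We have not computed the full rate function, nor the onset constant outside the even isotropic case. In the isotropic model the restriction $s<\Sigma(u_1)$ is sharp, by Ref. [3] and Markov's inequality. For distinct indices we have not proved the corresponding upper bound on the typical count, which Theorem 1 does not use.

## Appendix

We prove the upper bound of Theorem 2 for odd $p$. The new difficulty is the linear harmonic, which acts as a magnetic field. Below, $\gamma>0$ is a small constant.

In both cases we modify the construction of Section 4. The depths and Hessians of good points change by $O(\gamma)$. The atoms, and the pair intensities for $q_0\le|q|\le1-c$, change by factors $e^{O(\gamma N)}$. For small $\gamma$ the strict inequalities used there remain valid.

**A. Odd $p\ge5$.** Write $V_1=v\cdot x$. By (11), $|v|\le\gamma$ except with probability $e^{-cN^{(p+1)/2}}$. Condition on such a $v$. Let $V'=F'/\sqrt N$ be $V$ with $v$ replaced by an independent copy $v'$. Build $\mu$ on the stationary points of $V'+v\cdot x$. At these points the vector $\Gamma_x$ of $F'$ equals
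$$\alpha=ax-\sqrt{N/p}\,\big(v-(v\cdot x)x\big),$$
and we use the Gaussian density at this value in the weight.

For $|q|\le q_0$, (7) gives $\ln R\le CN|q|^{p-2}\le CN|q|^3$. We may therefore restrict to $\tau\le N^{1/8}$, where $\tau=1+\sqrt N(|q|+|v\cdot x|+|v\cdot y|)$. The regression changes $W_x$ by $O(|q|^{p-3})=o(1)$.

The tangential components of $\alpha,\alpha'$ in the plane of $x,y$ are $O(\tau)$. Their components orthogonal to that plane add $O(N|q|^{p-1})$ to $\alpha\cdot\Lambda\alpha'$. So Section 4.3 holds with $\Delta=\tau^pN^{-(p-3)/2}=o(1)$, and the mass still tends to $1$. With $r=1$, the bound (9) becomes $CN^{m-2}$. Now
$$L_1=(\mathbb Ea)F'+\sqrt N(v\cdot x)F'-\sqrt N\langle J',v\otimes x^{\otimes(p-1)}\rangle .$$
The first term is odd, and the second has bounded mean square. The third is $\sqrt N$ times a Gaussian form of degree $p-1$ whose tensor has covariance at most the identity. Its untraced contractions with $A\otimes A$ split its legs equally between the two copies. The single-tensor bound of Section 4.4 thus applies with $p-1$ in place of $p$. We obtain (5) in degree $m$ with constant $K(1+N^{(m-2)/2})$.

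Take $g=V$. It differs from $V'+v\cdot x$ by $v'\cdot x$, and $|v'|=O(N^{-1/2})$ with high probability. Let $h$ have no linear component, and let $[h]^2\le cN^{(p+1)/2}$. By (11) and (2),
$$\int|\nabla^kh_\ell|^2d\omega\le CcN^{k-2}N^{-(\ell-3)/2}.$$
Since $m=\ell-k\le\ell-1$ and $\ell\ge3$, the last factor compensates the larger constant in (5). Lemma 1 and (G1) conclude.

**B. $p=3$.** For a matrix $G$, let $J[G]$ be the vector obtained by contracting two legs of $J$ with $G$. Let $M$ be a fixed symmetric matrix with $\|M-1\|\le\gamma$ and $\mathrm{Tr}M^2=N$. We first show that, uniformly in $M$,
$$\mathbb P\big(\rho(I)\le e^{Ns},\ |J[M^2]|\le2N\big)\le e^{-cN^2}.\tag{14}$$

Write $x=My/n$ with $y\in\mathbb S$ and $n=|My|$. Reweight $\mu$ so that $y$ is uniform in (6), and replace $a$ by $n^3a$. The overlap of two such points $x$ satisfies $\mathbb P(|q|>t)\le2e^{-Nt^2/3}$. Sections 4.2 and 4.3 therefore hold with $\Pi$ acting on $y$.

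Both $L_1$ and $L_3$ are odd. By homogeneity, (8) equals the centred version of
$$\tfrac12\,\mathbb Ea^2\,F(My)^2-\tfrac16|\nabla F(My)|^2$$
up to a term of bounded mean square. This is because $\|n^{-4}-1\|_2=O(N^{-1/2})$, while $|\nabla F|^2$ has variance $O(N)$.

In Section 4.4 the legs now carry bounded matrices $M$ or $M^2$, which changes only constants. The complete contractions become quadratic forms in $J$ with bounded matrices, so their fluctuations remain $O(N^{3/2})$. Thus (5) holds for harmonic polynomials in $y$.

With probability at least $0.9$, $|J[M^2]|\le CN$. The difference of two tensors with this property can be written as $S+\mathrm{sym}(v\otimes1)$, with $S[M^2]=0$ and $|v|\le C$. The second part adds $N^{-1/2}v\cdot x$ to the landscape, and we absorb it in $g$. The first part is harmonic as a polynomial in $M^{-1}x$. By (2) and (5) it satisfies (1) when $|S|^2\le cN^2$. Lemma 1 and (G1) give (14).

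It remains to remove the constraint. Let $\mathcal E$ be the event that

- $|J[1]|\le\delta N^{3/2}$ and $|J|^2\le N^3$;
- for every unit vector $v$, the slice $J(v,\cdot,\cdot)$ has trace norm at least $c_1N^{3/2}$.

The trace norm of a fixed slice has mean of order $N^{3/2}$ and is $\sqrt N$-Lipschitz in $J$. Concentration and a net of mesh $1/N$ give $\mathbb P(\mathcal E^c)\le e^{-c(\delta)N^2}$.

The support function of the convex set $\{J[G]:\|G\|\le1\}$ is the trace norm of the slice. So on $\mathcal E$ there is a symmetric $G_0$ with $\|G_0\|\le\delta/c_1$ and $J[1+G_0]=0$.

Let $G$ be an independent GOE matrix with spectral edge $\gamma/8$. Then $\mathbb E_G|J[G]|^2\le C\gamma^2N^2$. For small $\delta$, (G2) applied to $G$ with the shift $G_0$ gives, on $\mathcal E$,
$$\mathbb P_G\big(\|G\|\le\gamma/2,\ |J[1+G]|\le N\big)\ge e^{-C\delta^2N^2/\gamma^2}.$$
Apply (14) with $M^2$ proportional to $1+G$ and average over $G$. This yields
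$$\mathbb P\big(\rho(I)\le e^{Ns},\ \mathcal E\big)\le e^{-(c-C\delta^2/\gamma^2)N^2}.$$
Choosing $\delta$ small completes the proof of Theorem 2. ∎

## References

1. A. Crisanti, L. Leuzzi, T. Rizzo, *The complexity of the spherical p-spin spin glass model, revisited*, Eur. Phys. J. B **36**, 129 (2003).
2. A. Crisanti, H.-J. Sommers, J. Phys. I France **5**, 805 (1995).
3. A. Auffinger, G. Ben Arous, J. Černý, Comm. Pure Appl. Math. **66**, 165 (2013).
4. E. Subag, Ann. Probab. **45**, 3385 (2017); arXiv:1504.02251.
5. A. Auffinger, J. Gold, arXiv:2007.09269.
6. E. Subag, O. Zeitouni, arXiv:2109.03163.
7. E. Subag, *Geometry of spherical spin glasses*, arXiv:2601.15966.
8. W.-K. Chen, T.-L. Lu, A. Sen, arXiv:2610.23701; P. Kivimae, B. McKenna, arXiv:2610.23823.
9. E. Subag, *Free energy landscapes in spherical spin glasses*, Duke Math. J. **173** (2024).
10. B. Huang, M. Sellke, arXiv:2311.15495.
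11. V. Ros, G. Ben Arous, G. Biroli, C. Cammarota, Phys. Rev. X **9**, 011003 (2019).
12. D. N. Diatta, A. Lerario, Found. Comput. Math. **22**, 77 (2022).
13. C. Borell, Invent. Math. **30**, 207 (1975); J. Kuelbs, W. V. Li, *Some shift inequalities for Gaussian measures*, in *High Dimensional Probability* (Birkhäuser, 1998).
14. J.-M. Azaïs, M. Wschebor, *Level Sets and Extrema of Random Processes and Fields* (Wiley, 2009), Ch. 6.
15. F. Benaych-Georges, R. R. Nadakuditi, Adv. Math. **227**, 494 (2011).
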